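\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\sk}[1]{\left\langle #1 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\LARGE A Cauchy formula approach to martingales
related to the vertex-reinforced jump process}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl, and Rolles used supersymmetry to compute a generalized
Laplace transform for the $H^{2|2}$ model and to construct a generating
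martingale from it. We obtain both results from one integration by parts.
In the complex coordinates $w=e^u(1+\ii s)$, Cauchy's formula shows that
integrating out a vertex amounts to fixing the value of $w$ there.
Fixing all vertices gives the Laplace transform, and fixing some of them
gives the martingale property. No earlier result on the model is needed,
not even its normalization.\\[1mm]
{\footnotesize Key words: nonlinear sigma model, vertex-reinforced jump
process, martingale, Cauchy--Pompeiu formula.}
\end{abstract}

\section{Introduction}

In \cite{ST15}, Sabot and Tarr\`es identified the mixing measure of the
vertex-reinforced jump process with a marginal of Zirnbauer's $H^{2|2}$
model \cite{Zir91,DSZ10}. With Zeng, they encoded it by a random potential
$\beta$ \cite{STZ17}. Sabot and Zeng \cite{SZ19} then found two martingales
which appear when this potential is revealed on growing subsets of an
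infinite graph.

Disertori, Merkl, and Rolles \cite{DMR17} embedded these two martingales in
an infinite hierarchy. Their main results are a generalized Laplace
transform of $\beta$ and a generating martingale, restated below as
Theorems \ref{th:laplace} and \ref{th:martingale}. Their proof combines
supersymmetric localization, a rotational symmetry, a local scaling of the
measure, and the uniqueness theorem for Laplace transforms.

The simplest alternative known to us goes through an integral formula of
Letac, which implies Theorem \ref{th:laplace} by an observation of Sabot
reported in \cite{DMR17}. Letac and Weso{\l}owski
\cite[Theorem 2.2]{LW20} prove this formula by induction on the number of
vertices. They use a block inversion by Schur complements, Stieltjes'
lemma on the positivity of inverse matrices, and the inverse Gaussian
integral. To return to the $H^{2|2}$ model, one shows that $u\mapsto\beta$
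is a diffeomorphism onto the domain of Letac's integral
\cite[Lemma 2.4]{LW20}. The martingale property then takes a further step:
one compares Laplace transforms as in \cite{DMR17}, or uses the
conditional laws of $\beta$ from \cite[Lemma 5]{SZ19} and \cite{LW20}.

The proof given here needs none of these ingredients. It starts from the
observation that, in the variables $w_j=e^{u_j}(1+\ii s_j)$, the action of
the model is
\[
S=\sum_{i\sim j}W_{ij}(w_iw_j-1)+\sum_i\beta_i\,(1-w_i^2).
\]
Thus $e^{-S}$ fails to be holomorphic only through $\beta$. The determinant
in the measure is the Jacobian of $\beta$. Together, these facts make
$1-w_k^2$ times the density a $\bar\partial$-divergence, and Cauchy's formula
reduces the integral to the set $\{w_k=1\}$. On this set one finds the same
model with the vertex $k$ wired to the boundary. The normalization, the
consistency of the laws of $\beta$, and all the martingale properties are
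instances of this one identity. A factor $e^{-\lambda_k\beta_k}$ only moves
the pole to $\sqrt{1+\lambda_k}$, which explains the square roots in the
Laplace transform.

Several ingredients come from earlier work. The variables $w_j$ and the
Gaussian identity \eqref{eq:gauss} are taken from \cite{DMR17}; the $w_j$
are studied further in \cite{DMR19}. The Jacobian of $\beta$ is computed in
\cite{STZ17,LW20}, where vertices are also eliminated one at a time. Our
integration by parts is of the kind that underlies the weighted
Cauchy--Fantappi\`e formulas of Berndtsson and Andersson \cite{BA82}.
Serganova and Vaintrob \cite{SV22} use the Cauchy kernel and induction on
the dimension to prove a localization theorem on supermanifolds. We have not
found the above form of the action, or the description of wiring by a
residue, in the literature.

\paragraph{Overview of this article.}
Section \ref{se:results} contains the definitions and the statements. In
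Section \ref{se:tools} we write the measure in complex coordinates and check
that its density decays. The integration by parts is carried out in Section
\ref{se:cauchy}, which ends with the proof of Theorem \ref{th:laplace}. The
martingales are read off in Section \ref{se:martingales}. Section
\ref{se:letac} recovers Letac's formula; nothing else depends on it.

\section{Definitions and main results}
\label{se:results}

The setting and the hypotheses are those of \cite{DMR17}.

\subsection{Finite graph}

Consider a finite connected undirected graph $\tilde\G=(\tilde V,\tilde E)$
without loops, where $\tilde V=V\cup\{\delta\}$ and $\delta\notin V$. The
weights $W_{ij}=W_{ji}$ are positive on edges and zero otherwise. A
configuration is a pair $(u,s)\in\R^{\tilde V}\times\R^{\tilde V}$ with
$u_\delta=s_\delta=0$. We write $\sk{v,v'}=\sum_iv_iv_i'$, summing over the
common indices, with no complex conjugation.

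The action and the potential $\beta=(\beta_i)_{i\in V}$ are
\begin{align}
S&=\sum_{(i\sim j)\in\tilde E}W_{ij}
\Big[\cosh(u_i-u_j)-1+\tfrac12(s_i-s_j)^2e^{u_i+u_j}\Big],
\label{eq:S}\\
\beta_i&=\frac12\sum_{j\in\tilde V}W_{ij}e^{u_j-u_i}.
\label{eq:beta}
\end{align}
For $b\in\R^V$ and $i,j\in V$, put
\begin{equation}
(H_b)_{ij}=2b_i1_{\{i=j\}}-W_{ij},\qquad
A_{ij}=e^{u_i}(H_\beta)_{ij}e^{u_j}.
\end{equation}
The matrix $A$ is called $A^W_{VV}(u)$ in \cite{DMR17}. The $s$-dependent
part of $S$ equals $\frac12\sk{s,As}$. Since the graph is connected and
$s_\delta=0$, both $A$ and $H_\beta$ are therefore positive definite. The
$H^{2|2}$ measure is
\begin{equation}
\label{eq:mu}
\mu^W(du\,ds)=e^{-S}\det A\,\prod_{i\in V}e^{-u_i}\frac{du_i\,ds_i}{2\pi}.
\end{equation}
Integrals against it are denoted by $\E_{\mu^W}$; that its mass is one will
be part of our conclusion. The Green's function is $\hat G=H_\beta^{-1}$,
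extended by zero to $\tilde V\times\tilde V$. Finally, $\Lambda_V$ is the set
of all $\lambda\in(-1,\infty)^{\tilde V}$ with $\lambda_\delta=0$.

\begin{theorem}[Generalized Laplace transform, {\cite[Theorem 2.1]{DMR17}}]
\label{th:laplace}\mbox{}\\
The measure $\mu^W$ is a probability measure. For
$\theta\in(-\infty,0]^{\tilde V}$ and $\lambda\in\Lambda_V$,
\begin{equation}
\label{eq:laplace}
\E_{\mu^W}\Big[e^{\sk{\theta,e^u}-\frac12\sk{\theta,\hat G\theta}}
e^{-\sk{\lambda,\beta}}\Big]
=\cL^W(\lambda)\,e^{\sk{\theta,\sqrt{1+\lambda}}},
\end{equation}
where $e^u$ and $\sqrt{1+\lambda}$ are taken componentwise and
\begin{equation}
\cL^W(\lambda)=\prod_{(i\sim j)\in\tilde E}
e^{W_{ij}(1-\sqrt{1+\lambda_i}\sqrt{1+\lambda_j})}
\prod_{i\in V}\frac1{\sqrt{1+\lambda_i}}.
\end{equation}
\end{theorem}

\begin{corollary}[Letac's formula, \cite{DMR17,LW20}]
\label{co:letac}
For $\phi,\theta\in(0,\infty)^V$,
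\begin{equation}
\label{eq:letac}
\int_{\{H_b>0\}}
\frac{e^{-\frac12(\sk{\phi,H_b\phi}+\sk{\theta,H_b^{-1}\theta})}}
{\sqrt{\det H_b}}\,db
=\Big(\frac\pi2\Big)^{|V|/2}\frac{e^{-\sk{\phi,\theta}}}{\prod_{i\in V}\phi_i},
\end{equation}
the integral being over those $b\in\R^V$ for which $H_b$ is positive
definite.
\end{corollary}

As noted in \cite{STZ17,DMR17}, $u$ is a measurable function of $\beta$.
Indeed, \eqref{eq:beta} multiplied by $2e^{u_i}$ is the invertible linear
system
\begin{equation}
\label{eq:u-from-beta}
H_\beta\,(e^{u_i})_{i\in V}=(W_{i\delta})_{i\in V}.
\end{equation}

\subsection{Infinite graph}

Now consider an infinite, connected, locally finite graph without loops,
with vertex set $V_\infty$ and weights $W_{ij}$ as before. Fix finite sets
$V_n\uparrow V_\infty$. The wired graph $\tilde\G_n$ has vertex set
$\tilde V_n=V_n\cup\{\delta_n\}$, the given weights inside $V_n$, and
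\begin{equation}
\label{eq:wired}
W_{i\delta_n}=\sum_{j\in V_\infty\setminus V_n}W_{ij},\qquad i\in V_n.
\end{equation}
Its edges are the pairs of positive weight. We write $\mu_n^W$ and
$\beta^{V_n}$ for its $H^{2|2}$ measure and its potential. The next lemma is
proved in Section \ref{se:martingales}, together with the martingale
properties.

\begin{lemma}[Kolmogorov consistency, \cite{SZ19}]
\label{le:consistency}
The vector $\beta^{V_{n+1}}|_{V_n}$ under $\mu^W_{n+1}$ has the same law as
$\beta^{V_n}$ under $\mu^W_n$.
\end{lemma}

Hence some probability space, with measure $\mu^W_\infty$, carries a field
$(\pmb\beta_i)_{i\in V_\infty}$ such that each
$\pmb\beta^{(n)}=(\pmb\beta_i)_{i\in V_n}$ has the law of $\beta^{V_n}$. Let
$\F_n=\sigma(\pmb\beta^{(n)})$. Applying \eqref{eq:u-from-beta} and
$\hat G=H_\beta^{-1}$ on $\tilde\G_n$ to $\pmb\beta^{(n)}$ defines, almost
surely, $\F_n$-measurable variables $u^{(n)}$ and $\hat G^{(n)}$. We extend
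them by zero to $V_\infty$ and $V_\infty\times V_\infty$, respectively.

\begin{theorem}[Generating martingale, {\cite[Theorem 2.6]{DMR17}}]
\label{th:martingale}\mbox{}\\
If $\theta\in(-\infty,0]^{V_\infty}$ has finite support, then
\begin{equation}
M^{(n)}(\theta)
=e^{\sk{\theta,e^{u^{(n)}}}-\frac12\sk{\theta,\hat G^{(n)}\theta}},
\qquad n\in\N,
\end{equation}
is an $(\F_n)$-martingale.
\end{theorem}

The sums here run over $V_\infty$. In \cite{DMR17} the entries of $\theta$
outside $V_n$ are added up at $\delta_n$, which gives the same variable.

\begin{corollary}[Hierarchy of martingales, {\cite[Corollary 2.7]{DMR17}}]
\label{co:hierarchy}\mbox{}\\
Let $i_1,\dots,i_m\in V_\infty$, and write $\mathcal P_2(J)$ for the set of
pairings of a set $J$. Then
\begin{equation}
\label{eq:hierarchy}
M^{(n)}_{i_1,\dots,i_m}
=\sum_{\substack{J\subseteq\{1,\dots,m\}\\|J|\text{ even}}}(-1)^{|J|/2}
\prod_{k\notin J}e^{u^{(n)}_{i_k}}
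\sum_{p\in\mathcal P_2(J)}\prod_{\{k,l\}\in p}\hat G^{(n)}_{i_ki_l},
\qquad n\in\N,
\end{equation}
is an $(\F_n)$-martingale.
\end{corollary}

The cases $m=1$ and $m=2$ are the martingales of Sabot and Zeng \cite{SZ19}.

\section{Some tools}
\label{se:tools}

In Sections \ref{se:tools} and \ref{se:cauchy} the graph is finite. We fix
$\lambda\in\Lambda_V$ and abbreviate
\[
a=\sqrt{1+\lambda},\qquad S_\lambda=S+\sk{\lambda,\beta}.
\]

\subsection{Complex coordinates}

Put $x_j=e^{u_j}$, $y_j=s_je^{u_j}$, and $w_j=x_j+\ii y_j$. Then
$w_\delta=1$, and configurations correspond to points of $\C_+^V$, where
$\C_+$ is the open right half-plane. The potential $\beta$ depends on $x$
only. Define
\[
P(w)=\sum_{(i\sim j)\in\tilde E}W_{ij}(w_iw_j-1),\qquad
B_{ij}=-\frac{\partial\beta_i}{\partial x_j}\quad(i,j\in V).
\]

\begin{lemma}[The model in complex coordinates]
One has
\begin{align}
S_\lambda&=P(w)+\sum_{i\in V}\beta_i\,(a_i^2-w_i^2),
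\label{eq:S-complex}\\
d\mu^W&=e^{-S}\det B\,\prod_{j\in V}\frac{dx_j\,dy_j}{\pi}.
\label{eq:mu-complex}
\end{align}
\end{lemma}

\begin{proof}
Since $(s_i-s_j)^2=-(w_i/x_i-w_j/x_j)^2$, the bracket in \eqref{eq:S} equals
\[
w_iw_j-1+\frac{x_j}{2x_i}(1-w_i^2)+\frac{x_i}{2x_j}(1-w_j^2).
\]
Multiply by $W_{ij}$, sum over the edges using $w_\delta=1$, and add
$\sk{\lambda,\beta}$. This gives \eqref{eq:S-complex}. Next,
$B_{ij}=(H_\beta)_{ij}/(2x_i)=A_{ij}/(2x_i^2x_j)$, so
$\det A=\det B\prod_j2x_j^3$. Inserting this and
$du_j\,ds_j=x_j^{-2}dx_j\,dy_j$ into \eqref{eq:mu} gives
\eqref{eq:mu-complex}.
\end{proof}

\subsection{Decay}

Call a smooth function on $\C_+^V$ \emph{tame} if each of its partial
derivatives in $(x,y)$, of any order $\ge0$, is bounded by a polynomial in
$R=\sum_{j\in V}(x_j+x_j^{-1}+|y_j|)$. Sums, products, and derivatives of
tame functions are tame. We use the following examples: polynomials in $x$,
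$1/x$, $y$, such as $S_\lambda$ and $B_{ij}$; the functions $1/(a_k+w_k)$;
the functions $e^{\sk{\theta,w}}$ with $\theta\le0$; and $g(\beta)$ with
$g\in C_b^\infty$, that is, $g$ and all its derivatives are bounded.

\begin{lemma}[Decay]
\label{le:decay}
If $T$ is tame, then $Te^{-S_\lambda}$, extended by zero, is a Schwartz
function on $\C^V$.
\end{lemma}

\begin{proof}
Let $c=\sum_{(i\sim j)\in\tilde E}W_{ij}$ and
$\kappa=\max_{i\in\tilde V}(-\lambda_i)\in[0,1)$. From $\beta_i\ge0$ and
$\sum_i\beta_i\le S+c$ we get $S_\lambda\ge(1-\kappa)S-c$. On every edge,
\[
e^{|u_i-u_j|}\le2+2S/W_{ij},\qquad
(s_i-s_j)^2\le2Se^{-u_i-u_j}/W_{ij}.
\]
Following paths from $\delta$, we bound first all $e^{|u_j|}$, then all
$|s_j|$, and hence $R$, by a polynomial in $S$. Thus
$Te^{-S_\lambda}=O(R^{-N})$ for every $N$. The same holds for each of its
derivatives, which is again a tame multiple of $e^{-S_\lambda}$. Since
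$R\ge1/x_j$ and $R\ge|w_j|$, all of them vanish to infinite order at the
boundary of $\C_+^V$ and at infinity.
\end{proof}

\subsection{Two facts from calculus}

For a Schwartz function $h$ on $\C$ and $z\in\C$, the Cauchy--Pompeiu
formula \cite[Theorem 1.2.1]{Hor90}, applied to growing discs, gives
\begin{equation}
\label{eq:pompeiu}
\int_\C\frac{(\partial_x+\ii\partial_y)h}{z-(x+\ii y)}\,\frac{dx\,dy}{\pi}
=2h(z).
\end{equation}
Second, let $C_1,\dots,C_d$ be the cofactors of the $k$-th row of the
Jacobian matrix $(\partial\varphi_i/\partial x_j)_{i,j\le d}$ of a smooth map
$\varphi$. Piola's identity \cite[Section 8.1.4]{Eva10} states that
\begin{equation}
\label{eq:piola}
\sum_j\partial_{x_j}C_j=0.
\end{equation}
This is the equation $d\big(\bigwedge_{i\ne k}d\varphi_i\big)=0$ written in
coordinates.

\section{Using Cauchy's formula}
\label{se:cauchy}

For $U\subseteq V$, we fix the vertices outside $U$ at the values $a_j$ and
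integrate over the others:
\begin{equation}
I_U(F)=\int_{\C_+^U}\big(F\det B_{UU}\big)\Big|_{w_j=a_j\text{ for }j\notin U}
\ \prod_{j\in U}\frac{dx_j\,dy_j}{\pi}.
\end{equation}
Here $B_{UU}=(B_{ij})_{i,j\in U}$, and $I_\emptyset(F)=F(a)$.

\begin{lemma}[Fixing vertices]
\label{le:fix}
Let $K\subseteq V$ and $g\in C_b^\infty(\R^K)$, and let $f$ be holomorphic
and tame on $\C_+^V$. With $F=f(w)g(\beta_K)e^{-S_\lambda}$, one has
\begin{equation}
\label{eq:fix}
\E_{\mu^W}\Big[f(w)\,g(\beta_K)\,e^{-\sk{\lambda,\beta}}\Big]
=I_K(F)\prod_{k\in V\setminus K}\frac1{a_k},
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Convergence follows from Lemma \ref{le:decay}. By \eqref{eq:mu-complex}, the
left-hand side is $I_V(F)$. So it suffices to show
\begin{equation}
\label{eq:step}
I_U(F)=\frac1{a_k}I_{U\setminus\{k\}}(F)
\qquad\text{for }K\subseteq U\subseteq V,\ k\in U\setminus K.
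\end{equation}
Set $w_j=a_j$ for $j\notin U$. The terms $i\notin U$ in \eqref{eq:S-complex}
then vanish, so that $F=\Phi(w,\beta_U)$ with
\[
\Phi(w,b)=f(w)\,g(b_K)\exp\Big(-P(w)-\sum_{i\in U}b_i(a_i^2-w_i^2)\Big).
\]
This function is holomorphic in $w$. Hence, for $j\in U$, the operator
$D_j=\partial_{x_j}+\ii\partial_{y_j}$ acts on $F$ only through $\beta$:
\[
D_jF=-\sum_{i\in U}(\partial_{b_i}\Phi)\,B_{ij}.
\]
Let $C_j$, $j\in U$, be the cofactors of row $k$ of $B_{UU}$. They satisfy
$\sum_jB_{ij}C_j=1_{\{i=k\}}\det B_{UU}$. They depend on $x$ only, so
$\sum_jD_jC_j=0$ by \eqref{eq:piola}. Therefore
\begin{equation}
\label{eq:divergence}
\sum_{j\in U}D_j(C_jF)=-(\partial_{b_k}\Phi)\det B_{UU}
=(a_k^2-w_k^2)\,F\det B_{UU},
\end{equation}
where the last step uses $k\notin K$. Since $a_k+w_k$ is holomorphic and has
no zero in $\C_+$, this says, for $w_k\neq a_k$,
\[
F\det B_{UU}=\sum_{j\in U}\frac{D_jh_j}{a_k-w_k},
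\qquad h_j=\frac{C_jF}{a_k+w_k}.
\]
By Lemma \ref{le:decay} the $h_j$, extended by zero, are Schwartz functions
on $\C^U$. As $1/|a_k-w_k|$ is locally integrable, so that every summand is
integrable, we may integrate the $j$-th summand over $w_j$ first. For
$j\ne k$ it is a total derivative and gives zero. For $j=k$, formula
\eqref{eq:pompeiu} gives the value of $2h_k$ at $w_k=a_k$, which is that of
$C_kF/a_k$. Because $C_k=\det B_{U\setminus\{k\},U\setminus\{k\}}$, this
proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laplace} -- Generalized Laplace
transform]
Take $K=\emptyset$ and $g=1$ in Lemma \ref{le:fix}. By \eqref{eq:S-complex},
$F(a)=f(a)e^{-P(a)}$. Hence every tame holomorphic $f$ satisfies
\begin{equation}
\label{eq:reproducing}
\E_{\mu^W}\Big[f(w)\,e^{-\sk{\lambda,\beta}}\Big]
=\frac{e^{-P(a)}}{\prod_{k\in V}a_k}\,f(a)
=\cL^W(\lambda)\,f\big(\sqrt{1+\lambda}\big).
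\end{equation}
The choice $f=1$, $\lambda=0$ shows that $\mu^W$ has mass one. By
\eqref{eq:mu}, the vector $(s_j)_{j\in V}$ given $u$ is centered Gaussian
with covariance $A^{-1}$. So $y$ given $u$ is centered Gaussian with
covariance $\hat G$, and
\begin{equation}
\label{eq:gauss}
\E_{\mu^W}\big[e^{\sk{\theta,w}}\,\big|\,u\big]
=e^{\sk{\theta,e^u}-\frac12\sk{\theta,\hat G\theta}}.
\end{equation}
Since $\beta$ is a function of $u$, \eqref{eq:laplace} is the case
$f(w)=e^{\sk{\theta,w}}$ of \eqref{eq:reproducing}.
\end{proof}

\section{The hierarchy of martingales}
\label{se:martingales}

Under $\mu_n^W$ we set $w_j=1$ for $j\in V_\infty\setminus V_n$. Let $f$ be
one of the functions
\begin{equation}
\label{eq:choices}
1,\qquad e^{\sk{\theta,w}},\qquad w_{i_1}\cdots w_{i_m},
\end{equation}
with $\theta$ as in Theorem \ref{th:martingale}. We apply Lemma \ref{le:fix}
on $\tilde\G_{n+1}$ with $K=V_n$ and $\lambda=0$. In $I_K$ we then have
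$u_j=s_j=0$ for all $j\in\tilde V_{n+1}\setminus V_n$. Edges between two such
vertices contribute nothing to $S$. The edges joining them to a given
$i\in V_n$ have total weight $W_{i\delta_n}$, by \eqref{eq:wired}. So $S$,
$\beta_K$, and hence $B_{KK}$ become the action, the potential, and the
matrix $B$ of $\tilde\G_n$. By \eqref{eq:mu-complex}, identity \eqref{eq:fix}
reads
\begin{equation}
\label{eq:wiring}
\E_{\mu^W_{n+1}}\Big[f(w)\,g\big(\beta^{V_{n+1}}|_{V_n}\big)\Big]
=\E_{\mu^W_n}\Big[f(w)\,g\big(\beta^{V_n}\big)\Big].
\end{equation}
Each side is the integral of $g$ against a finite complex measure on
$\R^{V_n}$. These measures agree on $C_b^\infty$, so \eqref{eq:wiring} holds
for all bounded measurable $g$.

\begin{proof}[Proof of Lemma \ref{le:consistency} -- Kolmogorov consistency]
This is \eqref{eq:wiring} with $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:martingale} and Corollary
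\ref{co:hierarchy} -- The martingales]
Let $X_n$ be the function $u\mapsto\E_{\mu_n^W}[f(w)\,|\,u]$ evaluated at
$u^{(n)}$. It is integrable and $\F_n$-measurable. The pair
$(\pmb\beta^{(n)},u^{(n)})$ has the law of $(\beta^{V_n},u)$ under $\mu_n^W$,
and likewise for $n+1$. Conditioning on $u$ on both sides of
\eqref{eq:wiring} therefore gives
\[
\E_{\mu^W_\infty}\big[X_{n+1}\,g(\pmb\beta^{(n)})\big]
=\E_{\mu^W_\infty}\big[X_n\,g(\pmb\beta^{(n)})\big].
\]
So $(X_n)$ is a martingale. For the second function in \eqref{eq:choices},
$X_n=M^{(n)}(\theta)$ by \eqref{eq:gauss}. For the third, expand
$\prod_k(e^{u_{i_k}}+\ii y_{i_k})$ and use Wick's formula
\[
\E_{\mu_n^W}\Big[\prod_{k\in J}y_{i_k}\,\Big|\,u\Big]
=\sum_{p\in\mathcal P_2(J)}\prod_{\{k,l\}\in p}\hat G_{i_ki_l},
\]
where the sum is empty for odd $|J|$. This gives
$X_n=M^{(n)}_{i_1,\dots,i_m}$.
\end{proof}

\section{Proof of Letac's formula}
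\label{se:letac}

We apply the change of variables of \cite[Lemma 2.4]{LW20} to
\eqref{eq:reproducing}, including its short justification.

\begin{proof}[Proof of Corollary \ref{co:letac}]
The claim does not involve the weights $W_{i\delta}$, so we may take
$W_{i\delta}=\theta_i$ for all $i\in V$. Choose $\lambda$ such that
$a_i=\phi_i$ for $i\in V$.

By \eqref{eq:u-from-beta}, $x\mapsto\beta$ maps $(0,\infty)^V$ injectively
into $\{H_b>0\}$. To see that it is onto, let $H_b>0$. Then
$x=H_b^{-1}\theta$ is the unique minimizer of
$\frac12\sk{x,H_bx}-\sk{\theta,x}$. Replacing each $x_i$ by $|x_i|$ does not
increase this expression, so $x\ge0$. Now
$2b_ix_i=\theta_i+\sum_{j\in V}W_{ij}x_j>0$ shows that $x_i>0$ and
$b=\beta(x)$. The Jacobian of the map has absolute value $\det B>0$.

With all scalar products taken over $V$, \eqref{eq:S-complex} and
$H_\beta x=\theta$ give
\begin{align*}
S_\lambda-P(a)
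&=\tfrac12\sk{\phi,H_\beta\phi}-\tfrac12\sk{w,H_\beta w}+\sk{\theta,w-\phi}\\
&=\tfrac12\sk{\phi,H_\beta\phi}+\tfrac12\sk{\theta,H_\beta^{-1}\theta}
+\tfrac12\sk{y,H_\beta y}-\sk{\phi,\theta}.
\end{align*}
By \eqref{eq:mu-complex}, the case $f=1$ of \eqref{eq:reproducing} thus
becomes
\[
\int_{\{H_b>0\}}\int_{\R^V}
e^{-\frac12(\sk{\phi,H_b\phi}+\sk{\theta,H_b^{-1}\theta}+\sk{y,H_by})}\,
\frac{dy\,db}{\pi^{|V|}}
=\frac{e^{-\sk{\phi,\theta}}}{\prod_{i\in V}\phi_i}.
\]
The integral over $y$ contributes $(2\pi)^{|V|/2}/\sqrt{\det H_b}$, and
\eqref{eq:letac} follows.
\end{proof}

\end{document}
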